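\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[left=1.25in,right=1.25in,top=1in,bottom=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\cg}{\circledast}
\newcommand{\LL}{\mathcal L}
\newcommand{\HH}{\mathcal H}
\newcommand{\VV}{\mathcal V}
\newcommand{\NN}{\mathcal N}
\newcommand{\JJ}{\mathcal J}
\newcommand{\KK}{\mathcal K}
\newcommand{\EE}{\mathcal E}
\newcommand{\Fw}{F_{\rm w}}
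\newcommand{\Gw}{G_{\rm w}}
\newcommand{\Io}{I^\circ}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\deln}{\partial_{\mathbf n}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\step}[1]{\par\smallskip\noindent\textit{#1}}

\title{\bfseries On the nonlocal Cahn--Hilliard equation\\
with nonlocal dynamic boundary condition\\
beyond the convexity threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Knopf and Signori proved weak well-posedness of the nonlocal Cahn--Hilliard equation with nonlocal dynamic boundary condition under the hypothesis that the local part of the free energy is uniformly convex. For a fixed double-well potential, this excludes all small interface parameters. We prove existence without any convexity. The solutions are functions, not Young measures, and satisfy the energy inequality at every time. Polynomial, logarithmic and obstacle potentials, integrable kernels and all relaxation parameters $L\in[0,\infty]$ are covered. Every initial datum that meets the miscibility gap on a set of positive measure has a continuum of weak solutions. For smooth kernels and $L>0$, the system is therefore uniquely solvable for all data if and only if the local energy is convex. In the convex borderline case, uniqueness can fail if $L=0$ or if a kernel is discontinuous. The singular limits $L\to0$ and $L\to\infty$ are also extended to nonconvex energies.
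\end{abstract}

\section{Introduction}

The subject of this paper is the bulk-surface system
\begin{subequations}\label{CH}
\begin{alignat}{2}
&\partial_t\phi=\Delta\mu,\qquad \mu=\eps a_\Om\phi-\eps J*\phi+\tfrac1\eps\Fw'(\cdot,\phi)
&&\quad\text{in }\Om\times(0,T),\\
&\partial_t\psi=\Delta_\Ga\nu-\beta\deln\mu
&&\quad\text{on }\Ga\times(0,T),\\
&\nu=\delta a_\Ga\psi-\delta K\cg\psi+\tfrac1\delta\Gw'(\cdot,\psi)+\tfrac1\delta B'(\cdot,\psi)
&&\quad\text{on }\Ga\times(0,T),\\
&L\deln\mu=\beta\nu-\mu
&&\quad\text{on }\Ga\times(0,T),\label{CH:BC}\\
&(\phi,\psi)|_{t=0}=(\phi_0,\psi_0),
\end{alignat}
\end{subequations}
which was proposed by Knopf and Signori \cite{KS}. Here $\Om\subset\R^d$ is a bounded domain with boundary $\Ga$, the functions $\phi,\psi$ are phase fields, and $\mu,\nu$ are chemical potentials. The nonlocal terms are
\[
(J*\phi)(x)=\int_\Om J(x-y)\phi(y)\dd y,\qquad
(K\cg\psi)(z)=\int_\Ga K(z-y)\psi(y)\dd S(y),
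\]
and $a_\Om=J*1$, $a_\Ga=K\cg1$. The function $B$ is a boundary penalization, and the mobilities are normalized to one. As in \cite{KS}, we speak of the Robin model if $0<L<\infty$, of the Dirichlet model if $L=0$, and of the decoupled model if $L=\infty$. In the last case \eqref{CH:BC} means $\deln\mu=0$.

The local part of the free energy has the density
\begin{equation}\label{DEF:W}
W(x,s):=\begin{cases}
\frac1\eps\Fw(x,s)+\frac\eps2a_\Om(x)s^2,&x\in\Om,\\[2pt]
\frac1\delta\Gw(x,s)+\frac1\delta B(x,s)+\frac\delta2a_\Ga(x)s^2,&x\in\Ga.
\end{cases}
\end{equation}
We ask what happens when $W(x,\cdot)$ is not uniformly convex.

\subsection{Motivation and previous results}

\paragraph{The convexity hypothesis.}
The nonlocal Cahn--Hilliard equation goes back to Giacomin and Lebowitz \cite{GL}. For integrable kernels and constant mobility, its standard theory assumes that $W$ is uniformly convex, see \cite{BH,GGG}. For non-integrable kernels the nonlocal term is itself coercive and the question does not arise \cite{ABG,DRST}.

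System \eqref{CH} is a nonlocal counterpart of the model in \cite{KLLM}. Its weak well-posedness was proved in \cite[Theorem~4.2]{KS} for $d\in\{2,3\}$, potentials of polynomial growth, and nonnegative kernels $J\in W^{1,1}(\R^d)$, $K\in W^{2,r}(\R^d)$. Lv and Wu \cite{LW1,LW2} extended the theory to singular potentials and obtained convergence rates in $L$, strict separation and attractors. In these works $W$ is uniformly convex.

This restriction is substantial. In \cite{KS} the parameters $\eps,\delta$ are set to one. When they are restored, the bulk hypothesis becomes
\[
\Fw''+\eps^2\inf_\Om a_\Om\ge c>0 .
\]
For a given kernel and a given double-well potential, it fails for all small $\eps$.

\paragraph{Forward-backward diffusion.}
Without convexity, the principal part of \eqref{CH} is a forward-backward diffusion. For local equations of this type, measure-valued solutions and hysteresis formulations were studied in \cite{Pl,Vi}. Replacing the potential by its convex envelope leads to a Stefan problem, cf.\ \cite{El}. Its solution may have a mushy region, in which the original constitutive law is violated. H\"ollig \cite{Ho} constructed infinitely many genuine weak solutions of a one-dimensional problem, and convex integration has extended this considerably \cite{Zh,KY,CKK}. Those constructions start from smooth data and modify a regular subsolution locally. Here the data have only finite energy, and every local modification is felt everywhere through the convolutions.

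\subsection{Results and strategy}

Theorem~\ref{THM:MAIN} gives weak solutions for all $\eps,\delta>0$ and $L\in[0,\infty]$, with no convexity, growth bound from above, or smoothness of the kernels. It also shows that convexity is necessary for uniqueness. For smooth kernels and $L>0$, convexity is sufficient as well (Corollary~\ref{COR}). Theorem~\ref{THM:BORDER} shows that neither restriction can be dropped from this equivalence. The singular limits are treated in Theorem~\ref{THM:LIM}.

We do not use convex integration. We replace $W$ by a convex potential $U$ whose derivative equals $W'$ except on countably many intervals, where it is constant. In contrast to the convex envelope, these constants are chosen to be extremely rough functions of $x$. On a mushy region, such a function would coincide with $(\mu+\eps J*\phi,\nu+\delta K\cg\psi)$, which is too regular for that. So there is no mushy region, and the solution of the convex problem solves \eqref{CH}. The principle that a generic perturbation can restore solvability is familiar from nonconvex variational problems, see e.g.\ \cite{CM}.

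\section{Preliminaries}

\subsection{Notation}
Let $X=\Om\cup\Ga$ carry Lebesgue measure on $\Om$ and surface measure on $\Ga$. This measure is finite and nonatomic, and we denote it by $|\cdot|$. Pairs such as $u=(\phi,\psi)$ and $v=(\mu,\nu)$ are regarded as functions on $X$. We put $\LL^p=L^p(X)$ and $\HH^1=H^1(\Om)\times H^1(\Ga)$, and we write $(\cdot,\cdot)$ and $\norm\cdot$ for the inner product and norm of $\LL^2$. With $\JJ u:=(\eps J*\phi,\delta K\cg\psi)$, the free energy is
\[
E(u)=\int_XW(\cdot,u)-\frac12(\JJ u,u).
\]
Primes, subdifferentials $\partial$ and the convex envelope $W^{**}$ refer to the variable $s$. We often suppress $x$.

\subsection{Assumptions}
\paragraph{General assumptions.}
\begin{enumerate}[label=(A\arabic*)]
\item $\Om\subset\R^d$, $d\ge2$, is a bounded Lipschitz domain, $T,\eps,\delta>0$, $\beta\ne0$ and $L\in[0,\infty]$.
\item $J$ and $K$ are even Borel functions, $J\in L^1_{\rm loc}(\R^d)$, and
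\[
\lim_{n\to\infty}\ \sup_{z\in\Ga}\int_\Ga\big(|K(z-y)|-n\big)_+\dd S(y)=0 .
\]
We set $\bar a:=(\eps|J|*1,\delta|K|\cg1)\in\LL^\infty$.
\item On each of the sets $\Om$ and $\Ga$ there is a closed interval $I$, with interior $\Io$, such that the following holds. The function $W$ is measurable in $x$, belongs to $C(I)\cap C^1(\Io)$ in $s$, and equals $+\infty$ for $s\notin I$. Both $W$ and $W'$ are bounded for $s$ in compact subsets of $\Io$, uniformly in $x$. There are $c_0,C_0>0$ with
\begin{equation}\label{COERC}
W(x,s)\ge\tfrac12\big(\bar a(x)+c_0\big)s^2-C_0 .
\end{equation}
Finally, one of three cases occurs, not necessarily the same on $\Om$ and on $\Ga$:
\begin{itemize}
\item \emph{regular}: $I=\R$, and $W'\to\pm\infty$ as $s\to\pm\infty$, uniformly in $x$;
\item \emph{singular}: $I=[-1,1]$, and $W'\to\pm\infty$ as $s\to\pm1$, uniformly in $x$;
\item \emph{obstacle}: $I=[-1,1]$, $W(x,\cdot)\in C^1(I)$, and $W'$ is bounded.
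\end{itemize}
\end{enumerate}
We set $DW(s)=\{W'(s)\}$ for $s\in\Io$, and $DW(\pm1)=W'(\pm1)\pm[0,\infty)$ in the obstacle case. Otherwise $DW(s)=\emptyset$. If $W$ is convex, then $DW=\partial W$.

\paragraph{Additional assumption for uniqueness in the borderline case.}
\begin{enumerate}[label=(A\arabic*),start=4]
\item There is $C>0$ with $(\JJ y,y)\le C\norm y_{(\HH^1)'}^2$ for all $y\in\LL^2$.
\end{enumerate}

\subsection{Special spaces, products and norms}
\begin{enumerate}[label=(P\arabic*)]
\item Let $\VV_L=\HH^1$ for $L>0$, and $\VV_0=\{(\zeta,\xi)\in\HH^1:\zeta|_\Ga=\beta\xi\}$. These spaces carry the norm of $\HH^1$ and are compactly and densely embedded in $\LL^2$. For $v=(\mu,\nu)$ and $\eta=(\zeta,\xi)$ in $\VV_L$ we define
\[
(v,\eta)_L=\int_\Om\nabla\mu\cdot\nabla\zeta+\int_\Ga\nabla_\Ga\nu\cdot\nabla_\Ga\xi
+\frac1L\int_\Ga(\beta\nu-\mu)(\beta\xi-\zeta),
\]
where the last term is omitted if $L\in\{0,\infty\}$. We write $|v|_L^2=(v,v)_L$.
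\item The null space $\NN_L$ of $|\cdot|_L$ is spanned by $(\beta,1)$ if $L<\infty$. The space $\NN_\infty$ consists of the functions that are constant on $\Om$ and on each of the finitely many components of $\Ga$. By compactness, the $\LL^2$-orthogonal projection $P_L$ onto $\NN_L$ satisfies $\norm{v-P_Lv}\le C_L|v|_L$ on $\VV_L$.
\item Schur's test gives $|(\JJ u,u)|\le\int_X\bar au^2$. It also shows, on truncating the kernels, that $\JJ$ is a norm limit of Hilbert--Schmidt operators. So $\JJ$ is compact and self-adjoint on $\LL^2$. In particular, for each $c>0$ there is $C$ with
\begin{equation}\label{EHR}
|(\JJ y,y)|\le c\norm y^2+C\norm y_{\VV_L'}^2\qquad\text{for all }y\in\LL^2 .
\end{equation}
\item A datum $u_0\in\LL^2$ is \emph{admissible} if $W(\cdot,u_0)\in\LL^1$ and $P_Lu_0=P_L\bar u$ for some measurable $\bar u$ with values in a compact subset of $\Io$. The second condition is the usual one on the conserved masses. It is void for regular potentials.
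\item A \emph{convex potential} is a measurable function $U:X\times\R\to(-\infty,\infty]$ that is convex and lower semicontinuous in $s$, equals $+\infty$ for $s\notin I$, obeys the lower bound \eqref{COERC}, and satisfies $\sup_{s\in Q}U(\cdot,s)\in\LL^1$ for compact sets $Q\subset\Io$. We then put
\[
\Phi(u)=\int_XU(\cdot,u),\qquad E_U(u)=\Phi(u)-\tfrac12(\JJ u,u)\ge\tfrac{c_0}2\norm u^2-C_0|X| .
\]
Both functionals are sequentially weakly lower semicontinuous on $\LL^2$. We have $w\in\partial\Phi(u)$ if and only if $w\in\partial U(\cdot,u)$ a.e., and likewise for integrals over $X\times(0,T)$; see \cite[Chapter~14]{RW}.
\end{enumerate}

\subsection{Important tools}
The construction rests on two lemmata, which are proved in the Appendix.

\begin{lem}[Convexification with prescribed slopes]\label{LEM:U}
Assume \textnormal{(A1)--(A3)}. Let $u_0\in\LL^2$ with $W(\cdot,u_0)\in\LL^1$, and let $\rho\in\LL^\infty$. Then there are a convex potential $U$ and measurable functions $h_n$ and $s_n^-\le s_n^+$ on $X$, $n\ge1$, such that for a.e.\ $x$:
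\begin{enumerate}[label=\textnormal{(\alph*)}]
\item $h_n-\rho\in\Q$, and $U$ is affine with slope $h_n$ on $[s_n^-,s_n^+]$;
\item $U(s)\ge W(s)$ and $\partial U(s)\subset DW(s)$ for all $s\in I\setminus\bigcup_n(s_n^-,s_n^+)$;
\item $U(u_0)\le W(u_0)$, and $s_1^-<u_0<s_1^+$ if $W(u_0)>W^{**}(u_0)$.
\end{enumerate}
\end{lem}

\begin{lem}[A rough function]\label{LEM:ROUGH}
Let $\KK_j\subset\LL^1$ be nonempty compact sets, and let $\gamma_j>0$ with $\gamma_j\to0$. Then there is $\rho\in\LL^\infty$ such that, for every $A\subset X$ of positive measure,
\begin{equation}\label{ROUGH}
\limsup_{j\to\infty}\ \frac1{\gamma_j}\ \inf_{w\in\KK_j}\int_A|\rho-w|=\infty .
\end{equation}
\end{lem}

\subsection{Examples for admissible kernels and potentials}

The kernels of \cite{KS} satisfy (A2), because $K(z-\cdot)$ is bounded in $L^r(\Ga)$, $r>1$, by the trace theorem. The potentials of \cite{KS} satisfy (A3) with uniformly convex $W$. For all $\eps,\delta>0$, assumption (A3) also covers the quartic, logarithmic and double-obstacle potentials, together with the penalization $B(z,s)=b(z)s$, $b\in L^\infty(\Ga)$.

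Assumption (A4) holds if $J,K\in C^2(\R^d)$. Indeed, $K(z-\cdot)$ and $\nabla K(z-\cdot)$ are then bounded in $H^1(\Ga)$, so that $\norm{K\cg\psi}_{H^1(\Ga)}\le C\norm\psi_{H^1(\Ga)'}$, and the same argument applies to $J$. By Plancherel's theorem, one may also take any $J\in L^1(\R^d)$ with $\hat J(\xi)\le C(1+|\xi|^2)^{-1}$. An example is the Newtonian kernel, cut off smoothly at large distances.

\section{The gradient flow for a convex potential}

Throughout this section, (A1)--(A3) hold and $U$ is a convex potential. We need neither strict convexity nor uniqueness.

\begin{defn}\label{DEF:U}
A pair $(u,v)$ is a \emph{$U$-solution} with datum $u_0$ if the following holds.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item We have $u\in H^1(0,T;\VV_L')\cap L^\infty(0,T;\LL^2)$, $v\in L^2(0,T;\VV_L)$, $u(0)=u_0$, and
\begin{equation}\label{WF}
\langle\partial_tu,\eta\rangle=-(v,\eta)_L\qquad\text{for all }\eta\in\VV_L,\text{ a.e.\ in }(0,T).
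\end{equation}
\item The function $w:=v+\JJ u$ satisfies $w\in\partial U(\cdot,u)$ a.e.\ in $X\times(0,T)$.
\item There is a nonincreasing function $\EE$ such that
\[
E_U(u(t))\le\EE(t)\le E_U(u_0)-\int_0^t|v|_L^2\qquad\text{for all }t\in[0,T],
\]
with equality on the left for a.e.\ $t$.
\end{enumerate}
\end{defn}

We always use the weakly continuous representative $u:[0,T]\to\LL^2$.

\begin{prop}\label{PROP}
Let $u_0$ be admissible for $L$, with $\Phi(u_0)<\infty$.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item There is a $U$-solution with datum $u_0$.
\item Suppose that $L_k\to L$ in $[0,\infty]$, $u_0^k\to u_0$ in $\LL^2$, and $\Phi(u_0^k)\to\Phi(u_0)$. Let $(u^k,v^k)$ be $U$-solutions for $L_k$ and $u_0^k$. Then, along a subsequence,
\begin{equation}\label{CONV}
u^k\to u\ \text{ in }C([0,T];\VV_0'),\qquad v^k\wto v\ \text{ in }L^2(0,T;\HH^1),
\end{equation}
where $(u,v)$ is a $U$-solution for $L$ and $u_0$.
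\end{enumerate}
\end{prop}

\begin{proof}
We prove (b) in Steps 1 and 2, and (a) in Step 3.

\step{Step 1: Uniform estimates.}
By (iii), $u^k$ is bounded in $L^\infty(0,T;\LL^2)$ and $\int_0^T|v^k|_{L_k}^2\le C$. We bound the whole of $v^k$ by a standard argument, cf.\ \cite{KNP}.

For $\eta\in\NN_L$, equation \eqref{WF} gives $|(u^k(t)-u_0^k,\eta)|\le C|\eta|_{L_k}$, and the right-hand side tends to zero. Hence, with $\bar u$ from (P4), the functions
\[
\bar u^k(t):=\bar u+P_L(u^k(t)-\bar u)
\]
converge to $\bar u$ uniformly on $X\times[0,T]$. So there is $\kappa>0$ such that $\bar u^k\pm\kappa$ takes values in a fixed compact subset of $\Io$ for large $k$. The subgradient inequality yields
\[
\kappa|w^k|\le w^k(u^k-\bar u^k)+U(\bar u^k+\kappa\operatorname{sgn}w^k)-U(u^k).
\]
We integrate over $X$. Note that $u^k-\bar u^k\perp\NN_L$. Moreover, for large $k$ we have $\norm{v^k-P_Lv^k}\le C|v^k|_{L+1}\le C|v^k|_{L_k}$, where $\infty+1=\infty$. It follows that $\norm{w^k}_{\LL^1}\le C(1+|v^k|_{L_k})$. Thus $v^k$ is bounded in $L^2(0,T;\HH^1)$.

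\step{Step 2: Passage to the limit.}
For $\eta\in\VV_0$ the exchange term in \eqref{WF} vanishes, so $\partial_tu^k$ is bounded in $L^2(0,T;\VV_0')$. The Arzel\`a--Ascoli theorem gives \eqref{CONV}, and $u^k(t)\wto u(t)$ in $\LL^2$ for every $t$. We may pass to the limit in the time-integrated form of \eqref{WF}. If $L=0$, then $v$ takes values in $\VV_0$, because $\norm{\beta\nu^k-\mu^k}^2_{L^2(\Ga\times(0,T))}\le CL_k$. This proves (i).

By compactness and dominated convergence, $u^k\to u$ in $L^2(0,T;(\HH^1)')$ and $\JJ u^k\to\JJ u$ in $L^2(0,T;\LL^2)$. Therefore $w^k\wto w$ in $L^2(0,T;\LL^2)$ and $\int_0^T(w^k,u^k-u)\to0$. Since $\Phi(u^k)\le\Phi(u)+(w^k,u^k-u)$, lower semicontinuity implies
\[
\int_0^T\Phi(u^k)\to\int_0^T\Phi(u).
\]
We can now pass to the limit in $\int_0^T\Phi(z)\ge\int_0^T[\Phi(u^k)+(w^k,z-u^k)]$ for every $z\in L^2(0,T;\LL^2)$. This is (ii).

By Helly's theorem we may assume that $\EE^k\to\EE$ pointwise. The inequalities in (iii) follow by lower semicontinuity. Finally,
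\[
\int_0^T\EE=\lim_{k\to\infty}\int_0^TE_U(u^k)=\int_0^TE_U(u),
\]
so $\EE=E_U(u)$ almost everywhere.

\step{Step 3: Time discretization.}
We use a convex splitting scheme, cf.\ \cite{ES}. Write $\JJ=\JJ_+-\JJ_-$, where $\JJ_\pm$ are the positive and negative spectral parts. For $y\in\NN_L^\perp$, let $Sy\in\VV_L\cap\NN_L^\perp$ solve $(Sy,\eta)_L=(y,\eta)$ for all $\eta\in\VV_L$. Set $S=0$ on $\NN_L$. Let $\tau=T/N$ and $u^0=u_0$. Given $u^n$, let $u^{n+1}$ minimize
\[
\mathcal I(z)=\frac1{2\tau}\big(S(z-u^n),z-u^n\big)+\Phi(z)+\frac12(\JJ_-z,z)-(\JJ_+u^n,z)
\]
over $u_0+\NN_L^\perp$. On this affine space, $\mathcal I$ is strictly convex, coercive and lower semicontinuous. So the minimizer exists and is unique.

The function $\NN_L\ni\eta\mapsto\inf\{\mathcal I(z):z\in u_0+\eta+\NN_L^\perp\}$ is convex and bounded below. It is finite near $0$, as the choice $z=\bar u+\eta$ shows. Hence it has a subgradient $\lambda\in\NN_L$ at $0$, and $u^{n+1}$ minimizes $\mathcal I-(\lambda,\cdot)$ on all of $\LL^2$. With $v^{n+1}:=\lambda-S(u^{n+1}-u^n)/\tau$, we obtain
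\[
(u^{n+1}-u^n,\eta)=-\tau(v^{n+1},\eta)_L,\qquad
v^{n+1}+\JJ_+u^n-\JJ_-u^{n+1}\in\partial\Phi(u^{n+1}).
\]
Testing the inclusion with $u^{n+1}-u^n$ and using $\JJ_\pm\ge0$ gives
\[
E_U(u^{n+1})+\tau|v^{n+1}|_L^2\le E_U(u^n).
\]
Let $u^\tau,v^\tau$ be equal to $u^n,v^n$ on $((n-1)\tau,n\tau]$, and put $\EE^\tau=E_U(u^\tau)$. The piecewise linear interpolant of the $u^n$ is bounded in $H^1(0,T;\VV_L')$. It differs from $u^\tau$ and from $u^\tau(\cdot-\tau)$ by $O(\sqrt\tau)$ in $\VV_L'$. Therefore Steps 1 and 2 apply to $(u^\tau,v^\tau)$ as $\tau\to0$, and they yield a $U$-solution.
\end{proof}

\section{Existence, uniqueness and non-uniqueness}

\subsection{Notion of a weak solution}

\begin{defn}[Weak solution of \eqref{CH}]\label{DEF:WS}
A pair $(u,v)$ is a \emph{weak solution} with datum $u_0$ if it satisfies Definition~\ref{DEF:U}\textnormal{(i)}, if
\begin{equation}\label{CONST}
v+\JJ u\in DW(\cdot,u)\qquad\text{a.e.\ in }X\times(0,T),
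\end{equation}
and if
\begin{equation}\label{ENERGY}
E(u(t))+\int_0^t|v|_L^2\le E(u_0)\qquad\text{for all }t\in[0,T].
\end{equation}
\end{defn}

For potentials with the growth assumed in \cite{KS}, inequality \eqref{ENERGY} gives $u\in L^\infty(0,T;L^p(\Om)\times L^q(\Ga))$. So our solutions are weak solutions in the sense of \cite[Definition~4.1]{KS}, where only half of the dissipation is required.\footnote{The signs of the exchange terms in \eqref{WF} are those dictated by \eqref{CH}. They are misprinted in the preprint version of \cite{KS}.} The phase field $u$ determines $v$, except in the obstacle case, where it does so up to a function with values in $\NN_L$. By uniqueness we mean uniqueness of $u$.

\subsection{The main result}

\begin{thm}\label{THM:MAIN}
Assume \textnormal{(A1)--(A3)}, and let $u_0$ be admissible.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item System \eqref{CH} has a weak solution with datum $u_0$.
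\item If the set $M:=\{x\in X:W(x,u_0(x))>W^{**}(x,u_0(x))\}$ has positive measure, then there is a continuum of weak solutions with datum $u_0$ and pairwise different phase fields.
\item The weak solution is unique if $W(x,s)-\frac c2s^2$ is convex in $s$ for some $c>0$ and a.e.\ $x$. It is also unique if $W(x,\cdot)$ is convex for a.e.\ $x$, $L>0$, and \textnormal{(A4)} holds.
\end{enumerate}
\end{thm}

\begin{proof}
\step{Step 1: Choice of the convex potentials.}
The set
\[
\KK:=\{v+\JJ u:\norm v_{\HH^1}\le1,\ \norm u\le1\}
\]
is convex, symmetric and compact in $\LL^2$. For $j\ge2$ we put $\KK_j=j^2\KK$ and $\gamma_j=(\log j)^{-1/2}+\omega_j$, where
\[
\omega_j:=\sup\big\{|(\JJ y,y)|:\norm y\le1,\ \norm y_{\VV_0'}\le j^{-1/2}\big\}.
\]
By \eqref{EHR}, $\gamma_j\to0$. Let $\rho$ be given by Lemma~\ref{LEM:ROUGH}. For $\theta\in[1,2]$, let $U=U^\theta$, $h_n$ and $s_n^\pm$ be given by Lemma~\ref{LEM:U}, applied to $u_0$ and $\theta\rho$. None of these objects depends on $L$.

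Since $U(u_0)\le W(u_0)$, Proposition~\ref{PROP} provides a $U$-solution with datum $u_0$. We show that \emph{every} such $U$-solution $(u,v)$ is a weak solution. Below, the constants $C$ may depend on $(u,v)$, but not on $j$.

\step{Step 2: An estimate on mushy sets.}
Let $t\in[0,T]$, $n\ge1$ and $\kappa>0$. Suppose that
\begin{equation}\label{MUSHY}
s_n^-+\kappa\le u(t)\le s_n^+-\kappa\qquad\text{on a set }A\subset X .
\end{equation}
Let $t'$ be a time at which $v(t')\in\VV_L$ and $w(t')\in\partial U(\cdot,u(t'))$. Put $y=u(t)-u(t')$ and
\[
R:=U(u(t))-U(u(t'))-w(t')y\ge0 .
\]
On $A$, the points $z=u(t)\pm\kappa$ satisfy
\[
U(u(t'))+w(t')\big(z-u(t')\big)\le U(z)=U(u(t))\pm\kappa h_n .
\]
Hence $R\ge\kappa|w(t')-h_n|$ on $A$. On the other hand,
\[
\int_XR=E_U(u(t))-E_U(u(t'))-(v(t'),y)+\tfrac12(\JJ y,y).
\]
Since $\norm y_{\VV_L'}\le C|t-t'|^{1/2}$, we conclude that
\begin{equation}\label{KEY}
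\kappa\int_A|w(t')-h_n|\le E_U(u(t))-E_U(u(t'))+C|t-t'|^{1/2}\norm{v(t')}_{\HH^1}+\tfrac12(\JJ y,y).
\end{equation}

\step{Step 3: There is no mushy region at any positive time.}
Fix $t\in(0,T]$. We claim that
\begin{equation}\label{NOMUSH}
u(x,t)\notin\bigcup_n\big(s_n^-(x),s_n^+(x)\big)\qquad\text{for a.e.\ }x\in X .
\end{equation}
Otherwise there are $n$, $\kappa$, a number $q\in\Q$ and a set $A$ of positive measure on which \eqref{MUSHY} holds and $h_n=\theta\rho+q$.

The integral of $1/(t-t')$ over $t'\in(t-j^{-1},t-j^{-2})$ equals $\log j$, and $\norm v_{\HH^1}^2$ is integrable. So for large $j$ this interval contains a time $t_j$, permitted in Step 2, such that
\[
(t-t_j)\norm{v(t_j)}_{\HH^1}^2\le\frac C{\log j}\qquad\text{and}\qquad E_U(u(t_j))=\EE(t_j).
\]
As $\EE$ is nonincreasing, we have $E_U(u(t))\le E_U(u(t_j))$. The function $y=u(t)-u(t_j)$ satisfies $\norm y\le C$ and $\norm y_{\VV_0'}\le Cj^{-1/2}$, whence $|(\JJ y,y)|\le C\omega_j$. Thus \eqref{KEY} gives
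\[
\int_A\Big|\rho-\frac{w(t_j)-q}\theta\Big|\le C\gamma_j\qquad\text{for all large }j .
\]
But $\norm{v(t_j)}_{\HH^1}\le Cj$, so $(w(t_j)-q)/\theta\in Cj\KK\subset\KK_j$ for large $j$. This contradicts \eqref{ROUGH}.

\step{Step 4: Existence.}
By \eqref{NOMUSH} and Lemma~\ref{LEM:U}(b), the inclusion $w\in\partial U(\cdot,u)$ implies \eqref{CONST}. For every $t>0$, parts (b) and (c) of the lemma give
\[
E(u(t))\le E_U(u(t))\le E_U(u_0)-\int_0^t|v|_L^2\le E(u_0)-\int_0^t|v|_L^2 .
\]
This proves (a).

\step{Step 5: Non-uniqueness.}
Let $|M|>0$. Take $\theta\ne\tilde\theta$ in $[1,2]$, with corresponding solutions $(u,v)$ and $(\tilde u,\tilde v)$. By Lemma~\ref{LEM:U}(c), there are $\kappa>0$ and $A\subset M$ of positive measure such that \eqref{MUSHY} holds for both solutions, with $t=0$ and $n=1$. Shrinking $A$, we may assume that
\[
h_1-\tilde h_1=(\theta-\tilde\theta)\rho+q\qquad\text{on }A,\text{ for a fixed }q\in\Q .
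\]
Suppose that $u=\tilde u$. Then \eqref{WF} shows that $w-\tilde w=v-\tilde v\in\NN_L$ for a.e.\ $t$. Choose times $t_j\to0$, permitted in Step 2 for both solutions, at which this holds and for which
\[
t_j\big(\norm{v(t_j)}_{\HH^1}^2+\norm{\tilde v(t_j)}_{\HH^1}^2\big)\to0 .
\]
Since $u(t_j)\wto u_0$, we have $E_U(u_0)\le\liminf E_U(u(t_j))$, and the last term in \eqref{KEY} tends to zero. So \eqref{KEY} yields $w(t_j)\to h_1$ in $L^1(A)$. Likewise $\tilde w(t_j)\to\tilde h_1$ in $L^1(A)$.

As $\NN_L$ is finite-dimensional, $h_1-\tilde h_1$ agrees on $A$ with an element of $\NN_L$. Hence $\rho$ is constant on a set of positive measure. This contradicts \eqref{ROUGH}, because every constant belongs to $\KK_j$ for large $j$. Thus (b) is proved.

\step{Step 6: Uniqueness.}
We use the usual $H^{-1}$ estimate, as in \cite{KS,LW1}. For two weak solutions, let $y=u_1-u_2$ and $V(t)=\int_0^t(v_1-v_2)$. Then $(y,\eta)=-(V,\eta)_L$ for all $\eta\in\VV_L$. Therefore $\norm y_{\VV_L'}\le C|V|_L$, and
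\[
\frac12\frac{\mathrm d}{\mathrm dt}|V|_L^2=-(y,v_1-v_2)=(\JJ y,y)-(w_1-w_2,y).
\]
In the first case of (c), we have $(w_1-w_2,y)\ge c\norm y^2$ and use \eqref{EHR}. In the second case, we have $(w_1-w_2,y)\ge0$ and use (A4), noting that $\VV_L=\HH^1$. Either way, the right-hand side is at most $C|V|_L^2$. Gronwall's lemma gives $y=0$.
\end{proof}

\begin{cor}\label{COR}
Assume \textnormal{(A1)--(A4)} and $L\in(0,\infty]$. Then \eqref{CH} has exactly one weak solution for every admissible datum if and only if $W(x,\cdot)$ is convex for a.e.\ $x\in X$. The necessity of convexity holds without \textnormal{(A4)}, and also for $L=0$.
\end{cor}

\begin{proof}
Sufficiency follows from parts (a) and (c) of the theorem. If convexity fails on a subset of $\Om$ of positive measure, then there is a rational $s_0\in\Io$ with $W(\cdot,s_0)>W^{**}(\cdot,s_0)$ on a subset of $\Om$ of positive measure. Apply part (b) to $u_0=(s_0,0)$. The argument on $\Ga$ is the same.
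\end{proof}

\begin{rem}
\begin{enumerate}[label=(\alph*)]
\item Let $\Fw=\Gw=\frac14(s^2-1)^2$ and $B=b(z)s$. For smooth kernels and $L>0$, the system is uniquely solvable for all data exactly when $\eps^2a_\Om\ge1$ and $\delta^2a_\Ga\ge1$. It has a continuum of solutions as soon as $\phi_0^2<1-\eps^2a_\Om$ on a set of positive measure.
\item The datum is attained as in \cite{KS}, namely in $C^{0,1/2}([0,T];\VV_L')$. On $M$, our solutions converge to $u_0$ only weakly as $t\to0$, by \eqref{NOMUSH}: they develop a fine mixture of phases at once. Also, \eqref{ENERGY} compares the energy with its initial value, as in \cite{KS}. We do not prove that $t\mapsto E(u(t))$ is monotone, nor that the datum can be attained strongly by other solutions.
\end{enumerate}
\end{rem}

\subsection{The borderline case}

It is natural to ask whether convexity alone always implies uniqueness. The answer is negative, even for the standard double well.

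\begin{thm}\label{THM:BORDER}
Let $\Om$ be the unit disc in $\R^2$. Let $\eps=\delta=\beta=1$, $\Fw=\Gw=\frac14(s^2-1)^2$, $B=0$ and $J\equiv1/\pi$. Assume that either
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $L=0$ and $K\equiv1/(2\pi)$, or
\item $L\in[0,\infty]$ is arbitrary and $\pi K$ is the indicator function of $\{x\in\R^2:|x|^2<2|x_2|\}$.
\end{enumerate}
Then $W=\frac14(s^4+1)$ is strictly convex, but the datum $u_0=0$ has a nonzero weak solution besides the zero solution.
\end{thm}

For the data in (i), the solution is unique for every $L>0$ by Theorem~\ref{THM:MAIN}(c).

\begin{proof}
\step{Step 1: Reduction to an operator of rank one.}
In case (i), let $\mathcal S$ be the orthogonal complement of $(1,1)$ in $\LL^2$, and let $e=(2,-1)/\sqrt{6\pi}$.

In case (ii), take distinct points $z=(\cos\alpha,\sin\alpha)$ and $y=(\cos\alpha',\sin\alpha')$ on $\Ga$. The condition $|z-y|^2<2|z_2-y_2|$ reads $\sin^2\frac{\alpha-\alpha'}2<\cos^2\frac{\alpha+\alpha'}2$, that is, $z_1y_1>0$. So $K\cg\psi$ is the mean of $\psi$ over the left or right half circle. Here we let $\mathcal S$ be the space of functions that are odd in $x_1$, and $e=(0,\operatorname{sgn}z_1)/\sqrt{2\pi}$.

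In both cases $a_\Om=a_\Ga=1$, $e\in\mathcal S$, and $\JJ u=(u,e)e$ for $u\in\mathcal S$.

\step{Step 2: The cost of approximating $e$.}
There are $c,\ell_0>0$ such that
\begin{equation}\label{JUMP}
\eta\in\VV_L,\quad\norm{\eta-e}_{\LL^1}\le\ell\le\ell_0\qquad\Longrightarrow\qquad|\eta|_L^2\ge c/\ell .
\end{equation}
To see this, let $\lambda>0$ be small and consider two sets. In case (i), they are $\Ga$ and the annulus $\{1-\lambda<|x|<1\}$. In case (ii), they are the two arcs of length $\lambda$ that meet at $(0,1)$. Both sets have measure at least $\lambda$, and $e$ is constant on each of them, with values differing by some $\sigma>0$. So the means of $\eta$ over the two sets differ by at least $\sigma-\ell/\lambda$. By the fundamental theorem of calculus, they differ by at most $C\lambda^{1/2}|\eta|_L$. In case (i) this uses the trace condition in $\VV_0$. The choice $\lambda=2\ell/\sigma$ gives \eqref{JUMP}.

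\step{Step 3: Escape from zero in finite time.}
Apply Proposition~\ref{PROP}(a) with $U=W$ and the data $e/k$. The resulting solutions $(u^k,v^k)$ have $u^k(t)\in\mathcal S$. In case (i) this is conservation of mass. In case (ii) it holds because the minimizers of the discrete scheme are unique and hence odd. By Proposition~\ref{PROP}(b), a subsequence converges to a weak solution $(u,v)$ with datum $0$.

Suppose that $u\equiv0$. Then $m_k(t):=(u^k(t),e)$ tends to zero uniformly in $t$. For large $k$, the energy inequality gives
\[
D_k(t):=E(0)-E(u^k(t))=\frac12m_k^2-\frac14\int_X(u^k)^4\ge D_k(0)+\int_0^t|v^k|_L^2,
\]
and $D_k(0)>0$. In particular, $m_k\ne0$ and $\int_X(u^k)^4\le2m_k^2$. Since $v^k=(u^k)^3-m_ke$, the function $\eta=-v^k/m_k$ satisfies $\norm{\eta-e}_{\LL^1}\le C|m_k|^{1/2}$. By \eqref{JUMP},
\[
|v^k|_L^2\ge c|m_k|^{3/2}\ge cD_k^{3/4}
\]
with $c>0$ independent of $k$. So $Y(t):=D_k(0)+c\int_0^tD_k^{3/4}$ satisfies $0<Y\le D_k$ and $Y'\ge cY^{3/4}$. It follows that $\frac12m_k(T)^2\ge D_k(T)\ge(cT/4)^4$, which contradicts $m_k(T)\to0$.
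\end{proof}

The kernel in (ii) is discontinuous. We do not decide whether smooth convex potentials always give uniqueness for $L>0$ and those Sobolev kernels of \cite{KS} that violate (A4).

\section{Singular limits of the Robin model}

The convex potential used above does not depend on $L$. This lets us extend the weak convergence results \cite[Theorems~5.4(a) and 5.5(a)]{KS} to nonconvex energies. In view of Theorem~\ref{THM:MAIN}(b), a selection of solutions is now part of the statement.

\begin{thm}[The limits $L\to0$ and $L\to\infty$]\label{THM:LIM}
Assume \textnormal{(A1)--(A3)}. Let $L_*\in\{0,\infty\}$, and let $u_0$ be admissible for $L_*$. Then there are weak solutions $(u^L,v^L)$, $0<L<\infty$, with datum $u_0$ and the following property. Every sequence $L_k\to L_*$ has a subsequence along which $(u^{L_k},v^{L_k})$ converges, in the sense of \eqref{CONV}, to a weak solution of \eqref{CH} for $L_*$.
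\end{thm}

\begin{proof}
Since $\NN_L\subset\NN_{L_*}$, the datum is admissible for all $L\in(0,\infty)$. Fix $U=U^1$ as in Step 1 of the proof of Theorem~\ref{THM:MAIN}, and choose a $U$-solution for each $L$. By Proposition~\ref{PROP}(b), subsequences converge to $U$-solutions for $L_*$. By Steps 2--4 of that proof, all these $U$-solutions are weak solutions.
\end{proof}

\appendix
\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{LEM:U}]
Fix $x$. By (A3), the sets $Z(h):=\{s\in I:h\in DW(s)\}$, $h\in\R$, are compact. For each compact $Q\subset\Io$ there is $R_Q$, independent of $x$, such that $Z(h)$ lies to the right of $Q$ for $h\ge R_Q$ and to the left of $Q$ for $h\le-R_Q$.

\step{Step 1: The slopes.}
If $u_0\in\Io$, let $h_0$ be the right derivative of $W^{**}$ at $u_0$, and let $p$ be the largest point $s\le u_0$ with $W(s)=W^{**}(s)$. Then $p$ minimizes $W(s)-h_0s$ on $I$, so $p\in Z(h_0)$. If $u_0=\pm1$ is an endpoint of $I$, let $p=u_0$ and $h_0=\pm\infty$. An infinite $h_0$ serves only for comparison and is not counted as a slope below. Put $s_0^\pm=p$.

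Let $h_1,h_2,\dots$ enumerate the dense set $(\rho+\Q)\setminus\{h_0\}$ without repetition. If $W(u_0)>W^{**}(u_0)$, then $p<u_0$ and $W^{**}$ has slope $h_0$ on $[p,u_0]$. In this case we choose the first element so that
\begin{equation}\label{H1}
h_0<h_1<\frac{W(u_0)-W(p)}{u_0-p}.
\end{equation}

\step{Step 2: The intervals.}
We construct points $s_n^-\le s_n^+$ in $Z(h_n)$ recursively, in such a way that
\begin{equation}\label{ORDER}
h_i<h_j\quad\Longrightarrow\quad s_i^+\le s_j^- .
\end{equation}
At step $n\ge1$, let $h_i$ and $h_j$ be the nearest earlier slopes below and above $h_n$. Set $\ell_n=s_i^+$ and $r_n=s_j^-$. If $h_i$ or $h_j$ does not exist, use $\inf I$ or $\sup I$, respectively. Let $I_n=[\ell_n,r_n]\cap\R$, and let $c_n$ be the smallest minimizer of $W(s)-h_ns$ on $I_n$.

We claim that $c_n\in Z(h_n)$. This is clear if $\ell_n<c_n<r_n$. If $\ell_n\in\Io$, then $W'(\ell_n)=h_i<h_n$ and $\ell_n<r_n$, so $c_n\ne\ell_n$. The same holds for $r_n$. In the singular case the minimum is not attained at $\pm1$. In the obstacle case, if $c_n=\pm1$ and $\ell_n<r_n$, the one-sided minimality condition says that $h_n\in DW(c_n)$. If $I_n=\{1\}$, then $h_n>h_i\in DW(1)$, and the case $I_n=\{-1\}$ is symmetric. This proves the claim.

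Now define
\begin{alignat*}{3}
s_n^-&=\min\big(Z(h_n)\cap I_n\big),\qquad&s_n^+&=c_n&&\text{if }h_n>h_0,\\
s_n^-&=c_n,&s_n^+&=\max\big(Z(h_n)\cap I_n\big)\qquad&&\text{if }h_n<h_0 .
\end{alignat*}
Then \eqref{ORDER} is preserved. If $h_n>h_0$ and $\ell_n<s_n^-$, then $W'<h_n$ near the left end of $I_n$. So, by the intermediate value theorem,
\begin{equation}\label{FIRST}
W'<h_n\quad\text{on }(\ell_n,s_n^-)\qquad\text{if }h_n>h_0 .
\end{equation}
The symmetric statement holds for $h_n<h_0$.

\step{Step 3: A monotone version of $W'$.}
For $s\in\Io$, let $g(s)=\sup\{h_n:s_n^-\le s\}$. This function is nondecreasing, and $|g|\le R_Q$ on $Q$. By \eqref{ORDER}, we have $g\ge h_n$ to the right of $s_n^-$ and $g\le h_n$ to the left of $s_n^+$. So if $g(s-)<h_n<g(s+)$, then $s_n^\pm=s$ and $h_n=W'(s)$. Since the slopes are dense, $g$ has no jumps. Hence $g$ is continuous, and $g=h_n$ on $[s_n^-,s_n^+]\cap\Io$.

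Let $\mathcal C=I\setminus\bigcup_n(s_n^-,s_n^+)$. This set contains all the points $s_n^\pm$. We claim that
\begin{equation}\label{CONTACT}
g=W'\qquad\text{on }\mathcal C\cap\Io .
\end{equation}
This is clear at the points $s_n^\pm$. Let $s\in\mathcal C\cap\Io$ be any other point, say $s>p$; the case $s<p$ is symmetric. After $N$ steps, with $N$ large, we have $s_i^+<s<s_j^-$ for two consecutive slopes $h_i<h_j$ with $h_i\ge h_0$. The interval $[s_i^+,s_j^-]$ is contained in $I_i\cap I_j$, where $I_0:=I$. So \eqref{FIRST} and the minimality of $s_i^+$ give
\[
W'<h_j\ \text{ on }(s_i^+,s_j^-),\qquad W(s_j^-)-W(s_i^+)\ge h_i(s_j^--s_i^+).
\]
As $N\to\infty$, both $h_i$ and $h_j$ tend to $g(s)$, by density. The intervals decrease to some $[\ell,r]\ni s$.

If $\ell=r$, then $W'(s)=\lim W'(s_i^+)=\lim h_i=g(s)$. If $\ell<r$, then $W'\le g(s)$ on $(\ell,r)$ and $W(r)-W(\ell)\ge g(s)(r-\ell)$. This forces $W'\equiv g(s)$ on $(\ell,r)$, and $W'(s)=g(s)$ follows by continuity. Thus \eqref{CONTACT} is proved.

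\step{Step 4: The potential.}
We define
\[
U(s)=W(p)+\int_p^sg\quad\text{for }s\in I,\qquad U(s)=+\infty\quad\text{for }s\notin I .
\]
The possibly improper integral at $p$ is discussed below. By \eqref{CONTACT}, the integral of $g-W'$ between two points of $\mathcal C\cap\Io$ is the sum of the terms
\[
\int_{s_n^-}^{s_n^+}(h_n-W')=\big[W(s_n^-)-h_ns_n^-\big]-\big[W(s_n^+)-h_ns_n^+\big]
\]
over the intervals between them. By the minimality of $c_n$, these terms are nonnegative for intervals to the right of $p$, and nonpositive for intervals to the left of $p$.

In the obstacle case $g$ is bounded, and the same formula holds up to the endpoints of $I$. In the singular case the endpoints are limits of points of $\mathcal C\cap\Io$. If, for instance, $p=1$, then $\int_s^{s'}g\le W(s')-W(s)$ for $s<s'$ in $\mathcal C\cap\Io$, so the monotone function $g$ is integrable near $p$. In all cases $U$ is well defined, convex and lower semicontinuous, and $U\ge W$ on $\mathcal C$.

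On $\mathcal C\cap\Io$ we have $\partial U=\{W'\}$, by \eqref{CONTACT}. If $1$ is an endpoint of $I$ and $h_n\notin DW(1)$, then $s_n^+<1$, so $g(1-)\ge h_n$. By density, $\partial U(1)\subset DW(1)$. The endpoint $-1$ is treated in the same way. This proves (a) and (b).

If $p=u_0$, then $U(u_0)=W(u_0)$. Otherwise, \eqref{H1} and the mean value theorem give a point of $(p,u_0)$ at which $W'>h_1$. Hence $s_1^-<u_0$ by \eqref{FIRST}. Moreover, $W(s)-h_0s$ has a global minimizer $p'>u_0$. Since $h_1>h_0$, every minimizer of $W(s)-h_1s$ on $I_1$ is at least $p'$. Thus $s_1^+>u_0$. Finally, $U(u_0)\le W(p)+h_1(u_0-p)<W(u_0)$. This proves (c).

\step{Step 5: Dependence on $x$.}
The $h_n$ are measurable if we always take the first permitted rational number from a fixed list. The points $p$, $c_n$ and $s_n^\pm$ are extreme points of sets of zeros or minimizers of Carath\'eodory functions, on intervals with measurable endpoints. So they are measurable \cite[Chapter~14]{RW}, and hence so is $U$.

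Since $U\ge W$ on $\mathcal C$ and $U$ is affine on the complementary intervals, we have $U\ge W^{**}$. Thus $U$ obeys \eqref{COERC}. For $s$ in a compact set $Q\subset\Io$, convexity gives
\[
U(s)\le U(u_0)+g(s)(s-u_0)\le W(u_0)+C_Q(1+|u_0|),
\]
and the right-hand side is integrable. Therefore $U$ is a convex potential.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{LEM:ROUGH}]
For integers $k>1/|X|$, let $\mathcal O_k$ be the set of all $\rho\in\LL^\infty$ for which there is $j\ge k$ with
\[
\inf\Big\{\int_A|\rho-w|:\ w\in\KK_j,\ |A|\ge1/k\Big\}>k\gamma_j .
\]
The infimum is Lipschitz continuous in $\rho$, so $\mathcal O_k$ is open. Every element of $\bigcap_k\mathcal O_k$ satisfies \eqref{ROUGH}. By Baire's theorem, it suffices to show that $\mathcal O_k$ is dense.

Let $\rho_0\in\LL^\infty$ and $r>0$. Fix an integer $N\ge2k|X|$, put $\sigma=r/(4Nk)$, and choose $j\ge k$ with $k\gamma_j<\sigma/2$. By compactness, there is a finite partition of $X$ such that every element of $\KK_j-\rho_0$ lies within $\sigma/2$, in $\LL^1$, of a function that is constant on each cell. Split each cell into $N$ parts of equal measure, and set $\rho=\rho_0+ir/N$ on the $i$-th part. Then $\norm{\rho-\rho_0}_{\LL^\infty}\le r$.

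Let $f$ be constant on each cell. The inequality $|\rho-\rho_0-f|<r/(2N)$ can hold on at most one part of each cell, hence on a set of measure at most $|X|/N\le1/(2k)$. So $\int_A|\rho-\rho_0-f|\ge\sigma$ whenever $|A|\ge1/k$. It follows that $\int_A|\rho-w|\ge\sigma/2>k\gamma_j$ for all such $A$ and all $w\in\KK_j$. Thus $\rho\in\mathcal O_k$.
\end{proof}

\end{document}
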